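# Bounded multiplicities and finiteness of invariant prime spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenz proved that a prime affine PI-algebra with a torus action has finitely many invariant primes if and only if its center is multiplicity free. For such algebras, this condition is equivalent to the weight spaces having bounded dimension. We prove that every affine algebra with weight spaces of bounded dimension has finitely many invariant primes, and we bound their number explicitly. No polynomial identity, primeness or chain condition is assumed. The conclusion fails if the dimensions are allowed to grow, however slowly. We also extend Lorenz's equivalence to Borel subgroups of all connected reductive groups, in any characteristic. Finally, we prove a version of the Brion–Vinberg finiteness theorem for noetherian algebras in characteristic zero.

## 1. Introduction

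Throughout, $k$ is an algebraically closed field. Algebras are associative with $1$, and *affine* means finitely generated over $k$. Algebraic groups are affine and act rationally by algebra automorphisms. For a connected group $H$, the $H$-prime ideals of $R$ are exactly the $H$-stable prime ideals [L1, Prop. 19(a)]. We denote the set of these by $H\text{-Spec}\,R$.

Let $G$ be a connected reductive group with Borel subgroup $B=TU$, where $T$ is a maximal torus and $U$ is the unipotent radical of $B$. For a character $\lambda$ of $B$, put
$$R_\lambda=\{r\in R: b.r=\lambda(b)r\text{ for all }b\in B\}.$$
We say that $R$ has **bounded multiplicities** if $\sup_\lambda\dim R_\lambda<\infty$. If $G=B=T$ is a torus of dimension $d$, the action is the same as a $\mathbb Z^d$-grading $R=\bigoplus R_\lambda$, and $T\text{-Spec}\,R$ is the set of graded primes.

### Previous results

Brown and Goodearl [BG, Problem II.10.6] asked for conditions ensuring that a noetherian algebra has finitely many torus-invariant primes. Lorenz [L3] posed the question for general rings and groups. The strongest related results I know are the following.

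* **Commutative algebras.** If $B$ has a dense orbit on an irreducible $G$-variety, it has finitely many orbits (Brion [Br], Vinberg [Vi]; see Knop [Kn] for arbitrary characteristic).
* **PI-algebras and tori.** If $R$ is prime, affine and PI, then $T\text{-Spec}\,R$ is finite if and only if the center $Z(R)$ is multiplicity free [L3, Thm. 2].
* **PI-algebras and reductive groups.** If $R$ is prime, affine, PI and also *noetherian*, and $(\operatorname{Frac}Z(R))^B=k$, then $B\text{-Spec}\,R$ is finite [L3, Prop. 10].
* **Beyond PI.** Finiteness is known for particular families, notably certain iterated skew polynomial rings [GL] and quantum affine toric varieties [L2]. A general criterion in [L2] requires the Nullstellensatz, an ascending chain condition and the Dixmier–Mœglin equivalence. Lorenz observed that bounded multiplicities force all $T$-primes to be $T$-rational [L3, §3.1, Remark], which alone does not give finiteness. For $d=1$, an affine algebra with bounded multiplicities is automatically PI [SSW]. This fails for $d\ge2$.

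### New results

A *twist* of a $\mathbb Z^d$-graded algebra is the same graded vector space with the product $a*b=\sigma(\deg a,\deg b)\,ab$, where $\sigma:\mathbb Z^d\times\mathbb Z^d\to k^\times$ is a bicharacter.

**Theorem A.** *Let a torus $T$ of dimension $d$ act on an algebra $R$ generated by $m$ weight vectors. Suppose that $\dim R_\lambda\le N$ for all $\lambda$. Then, for every $P\in T\text{-Spec}\,R$, the algebra $R/P$ is right Goldie and is a twist of a PI-algebra. Moreover,*
$$|T\text{-Spec}\,R|\ \le\sum_{P\in T\text{-Spec}\,R}\operatorname{rank}(R/P)\ \le\ N\binom{m+dN}{m},$$
*where rank denotes Goldie rank. If $N=1$, then $|T\text{-Spec}\,R|\le 2^m$.*

A prime PI-algebra of PI-degree $n$ with multiplicity free center satisfies $\dim R_\lambda\le n^2$, by a short argument given in §5. Thus Theorem A contains the hard implication of Lorenz's theorem, and it adds the bound $n^2\binom{m+dn^2}{m}$.

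The hypothesis of Theorem A cannot be relaxed to any unbounded rate of growth.

**Theorem B.** *Let $f:\mathbb Z_{\ge0}\to[2,\infty)$ tend to infinity. There is a $\mathbb Z_{\ge0}^3$-graded algebra $R$ on three generators that satisfies $\dim R_\lambda\le f(\lambda_1+\lambda_2+\lambda_3)$ for all $\lambda$ and has at least $2^{\aleph_0}$ graded primes.*

For a prime algebra $R$, let $\mathcal C(R)$ be its extended centroid. If $R$ is right Goldie, this is the center of its classical quotient ring. If $R$ is PI, it is $\operatorname{Frac}Z(R)$. Put $c(R)=\operatorname{trdeg}_k\mathcal C(R)^B$.

**Theorem C.** *Let a connected reductive group $G$ act on a prime affine PI-algebra $R$ of PI-degree $n$, in any characteristic. Then $c(R/P)\le c(R)$ for every $P\in B\text{-Spec}\,R$. Moreover, the following are equivalent:*

1. *$B\text{-Spec}\,R$ is finite.*
2. *$\dim Z(R)_\lambda\le1$ for all $\lambda$.*
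3. *$\dim R_\lambda\le n^2$ for all $\lambda$.*
4. *$R$ has bounded multiplicities.*
5. *$\mathcal C(R)^B=k$.*

For $G$ a torus, (1)⇔(2) is Lorenz's theorem. The implication (5)⇒(1) removes the noetherian hypothesis from [L3, Prop. 10]. In characteristic zero, one can instead remove the PI hypothesis.

**Theorem D.** *Let $\operatorname{char}k=0$, and let a connected reductive group $G$ act on a right noetherian algebra $R$ with bounded multiplicities. Then $B\text{-Spec}\,R$ is finite, and hence so is $G\text{-Spec}\,R$.*

I do not know whether "right noetherian" can be replaced by "affine" in Theorem D when $G$ is not a torus.

### Sources of the methods

The rotation of products in Lemma 2.1 is adapted from Goodearl and Stafford [GS]. Untwisting a quantum torus is a standard device, cf. [AST]. Lemma 3.1 is an analogue of Shirshov's height theorem [Sh]. Section 5 combines Lorenz's trace ring argument [L3] with Vinberg's inequality. Section 6 uses the transfer principle of invariant theory [Gr] and Lorenz's stratification theorem [L2].

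## 2. Prime graded algebras with bounded multiplicities

Put $\Lambda=\mathbb Z^d$. Since $\Lambda$ can be ordered, a graded ideal is prime if and only if it is graded-prime. Twisting multiplies products of homogeneous elements by nonzero scalars. It therefore preserves graded ideals, graded primes, homogeneous generating sets, and regularity and nilpotency of homogeneous elements.

In this section $A$ is a prime $\Lambda$-graded algebra with $\dim A_\lambda\le N$ for all $\lambda$.

**Lemma 2.1.** *A direct sum of nonzero graded right ideals of $A$ has at most $N$ summands. A chain of graded right annihilators has at most $N$ strict inclusions. In particular, $A$ is graded right Goldie.*

*Proof.* Let $l_i,r_i$ $(1\le i\le s)$ be homogeneous elements with $l_ir_i\ne0$. We claim that there are homogeneous $w_i\in r_iA$, all of the same degree, with $l_iw_i\ne0$.

By primeness, choose homogeneous $t_1,\dots,t_s$ such that
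$$w=l_1r_1t_1\,l_2r_2t_2\cdots t_{s-1}\,l_sr_s\ne0\qquad\text{and}\qquad wt_sw\ne0.$$
Cut the product $w$ between $l_i$ and $r_i$, writing $w=p_iq_i$, and put $w_i=q_it_sp_i\in r_iA$. All the $w_i$ have degree $\deg w+\deg t_s$. Since $p_iw_iq_i=wt_sw\ne0$ and $p_i$ ends in $l_i$, we have $l_iw_i\neq0$. This proves the claim.

Given a direct sum of $s$ nonzero graded right ideals, take $l_i=1$ and a nonzero homogeneous $r_i$ in the $i$th summand. The resulting $w_i$ are linearly independent, so $s\le N$.

Given graded right annihilators $X_0\subsetneq\dots\subsetneq X_s$, choose homogeneous $r_i\in X_i\setminus X_{i-1}$. Then choose homogeneous $l_i$ with $l_iX_{i-1}=0$ and $l_ir_i\ne0$. We have $l_iw_j=0$ for $j<i$, while $l_iw_i\ne0$. Again the $w_i$ are linearly independent, so $s\le N$. ∎

For a subgroup $\Gamma\le\Lambda$, write $k\Gamma=\bigoplus_{\gamma\in\Gamma}kz^\gamma$ for its group algebra. We identify $k\Gamma$ with the center of $M_n(k\Gamma)$.

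**Proposition 2.2.** *The algebra $A$ is right Goldie, say of rank $n$. After a twist, $A$ is a graded subalgebra of*
$$Q=M_n(k\Gamma),\qquad \deg(z^\gamma e_{ij})=\gamma+\delta_i-\delta_j,$$
*for some $\Gamma\le\Lambda$ and $\delta_1,\dots,\delta_n\in\Lambda$, with the following properties.*

(a) *$Q_0\subseteq M_n(k)$.*

(b) *Let $M$ be the monoid $\{\gamma\in\Gamma:z^\gamma\in A\}$. There is $\mu\in M$ with $z^\mu e_{ij}\in A$ for all $i,j$.*

*Proof.* A graded-prime, graded right Goldie ring, graded by an abelian group, has a graded-simple, graded-artinian right ring of fractions with respect to its homogeneous regular elements [GS, Thm. 1]. Let $Q$ be this ring for $A$. Finitely many elements of $Q_\lambda$ have a common homogeneous right denominator, so $\dim Q_\lambda\le N$.

By the graded Wedderburn theorem [NV, §2.10], $Q$ has a full set of matrix units $e_{ij}$ $(1\le i,j\le n)$, homogeneous of degrees $\delta_i-\delta_j$, such that $D=e_{11}Qe_{11}$ is a graded division algebra. The division algebra $D_0$ is finite-dimensional, so it equals $k$. Hence $D$ is supported on a subgroup $\Gamma$, and its nonzero components are one-dimensional.

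Choose a basis $\varepsilon_1,\dots,\varepsilon_d$ of $\Lambda$ and positive integers $a_1,\dots,a_s$ such that $a_1\varepsilon_1,\dots,a_s\varepsilon_s$ is a basis of $\Gamma$. Pick $0\ne z_i\in D_{a_i\varepsilon_i}$. Then $D$ is the quantum torus on the $z_i^{\pm1}$, with relations $z_jz_i=q_{ij}z_iz_j$ for $i<j$, where $q_{ij}\in k^\times$. This is a noetherian domain. Hence $A$ is a right order in $M_n(\operatorname{Frac}D)$, and so is right Goldie of rank $n$.

For $i<j\le s$, let $\sigma(\varepsilon_i,\varepsilon_j)$ be an $(a_ia_j)$th root of $q_{ij}$. Put $\sigma=1$ on all other pairs of basis vectors. Twisting by $\sigma$ makes the $z_i$ commute, so it turns $D$ into $k\Gamma$. The $e_{ii}$ remain orthogonal idempotents with sum $1$. The products $e_{1i}*e_{i1}$ and $e_{i1}*e_{1i}$ equal $e_{11}$ and $e_{ii}$ multiplied by the same nonzero scalar. After rescaling, we again have homogeneous matrix units, and the twisted $Q$ is $M_n(k\Gamma)$ with the stated grading.

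Conjugating the matrix units by a diagonal matrix with entries of the form $z^\gamma$, we can arrange that $\delta_i=\delta_j$ whenever $\delta_i-\delta_j\in\Gamma$. This gives (a).

The twisted $A$ is a prime PI-algebra, and $Q$ is a localization of it at regular elements. Therefore $Z(A)=A\cap k\Gamma=kM$. By Posner's theorem, the classical quotient ring of $A$, which contains $Q$, is obtained by inverting the nonzero central elements. So some nonzero element of $kM$ multiplies all $e_{ij}$ into $A$. Each of its homogeneous components does the same, which gives (b). ∎

## 3. Proof of Theorem A

Fix homogeneous generators $x_1,\dots,x_m$ of $R$, and use their images as generators of every factor algebra. We may assume $R\neq0$ and that $N$ is a positive integer. A *word* is a formal word in the $x_i$. Its degree is the sum of the degrees of its letters, and a *factor* is a contiguous subword. Call a word *short* if its length is between $1$ and $N$.

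**Lemma 3.1.** *$R$ is spanned by the products $u_1^{e_1}\cdots u_h^{e_h}$ with all $u_i$ short and $h\le 2m^N+1$.*

*Proof.* Order the words by length, and lexicographically within each length. Call a word *normal* if its image in $R$ is not a linear combination of the images of smaller words. The normal words form a basis of $R$, and factors of normal words are normal. In particular, at most $N$ normal words have any given degree.

Let $w=a_1\cdots a_L$ be normal. For $0\le i\le L-N$, consider the block $b_i=a_{i+1}\cdots a_{i+N}$.

*Claim: if $b_i=b_j$ with $i<j$, then $v=a_{i+1}\cdots a_j$ is a power of a short word.*

Indeed, $a_{i+1}\cdots a_{j+N}$ has period $j-i$. So, for $0\le t\le N$, the factor $a_{i+t+1}\cdots a_{j+t}$ is the cyclic rotation of $v$ by $t$ places. These $N+1$ normal words have the same degree, so two of them coincide. Thus $v$ is fixed by a rotation by $t$ places for some $1\le t\le N$. It is therefore a power of a word of length $\gcd(t,j-i)\le N$, which proves the claim.

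Now decompose $w$ from the left, starting at $i=0$. While $i\le L-N$, let $j\ge i$ be the last index with $b_j=b_i$. Cut off the possibly empty word $a_{i+1}\cdots a_j$, then the letter $a_{j+1}$, and restart at $i=j+1$. No block is used twice, so there are at most $m^N$ rounds. Each round produces at most two powers of short words, and the final remainder has length less than $N$. ∎

For a graded prime $P$, let $C(P)\subseteq\mathbb R^d$ be the convex cone generated by the degrees of the short words that are not nilpotent in $R/P$. If there are no such words, $C(P)=\{0\}$. The phrase "for all sufficiently divisible $t$" will mean "for all positive multiples $t$ of some positive integer".

**Proposition 3.2.** *Let $P$ be a graded prime, let $A=R/P$, and let $\lambda\in\Lambda$ lie in the relative interior of $C(P)$. If $I$ is a nonzero graded ideal of $A$, then for all sufficiently divisible $t$,*
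$$I_{t\lambda}=A_{t\lambda}\qquad\text{and}\qquad \dim A_{t\lambda}\ge\operatorname{rank}A.$$

*Proof.* Put $n=\operatorname{rank}A$. Twist $A$ as in Proposition 2.2, and use the notation of that proposition.

Suppose that $a\in A$ is homogeneous and has the nonzero entry $\alpha z^\gamma$ in position $(i,j)$. Then
$$\sum_{l=1}^n(z^\mu e_{li})\,a\,(z^\mu e_{jl})=\alpha z^{\gamma+2\mu}.$$
Taking $a\in I$, we see that $I$ contains $z^{\nu'}$ for some $\nu'\in M$. Since $z^\mu Q_0\subseteq A$, the element $\nu=\nu'+\mu\in M$ satisfies
$$z^\nu Q_0\subseteq I.\tag{3.1}$$
For $\gamma\in\Gamma$ we have $Q_\gamma=z^\gamma Q_0\subseteq z^\gamma M_n(k)$. The same identity therefore shows that
$$\gamma\in\Gamma,\ A_\gamma\ne0\quad\Longrightarrow\quad\gamma+2\mu\in M.\tag{3.2}$$

Let $u_1,\dots,u_r$ be the short words that are not nilpotent in $A$. The support of $Q$ lies in finitely many cosets of $\Gamma$, so some positive multiple $\gamma_i$ of $\deg u_i$ lies in $\Gamma$. All nonnegative multiples of $\gamma_i$ lie in the support of $A$. Put $\kappa=2r\mu\in M$. Adding $r$ instances of (3.2) gives
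$$\sum_i t_i\gamma_i+\kappa\in M\qquad\text{for all }t_1,\dots,t_r\in\mathbb Z_{\ge0}.\tag{3.3}$$

If a product from Lemma 3.1 is nonzero in $A$, the nilpotent short words in it have bounded exponents. Hence the support of $A$ lies in $F+C(P)$ for some finite set $F$. For $\beta\in M$ we get $t\beta\in F+C(P)$ for all $t\ge1$. Dividing by $t$ and letting $t\to\infty$ shows that $\beta\in C(P)$.

Apply this to $\beta=\nu+\kappa$. There are integers $p\ge1$ and $b_i$ with $p\beta=\sum b_i\gamma_i$. Since $\lambda$ is a lattice point in the relative interior of $C(P)$, we can write $\lambda=\sum c_i\gamma_i$ with all $c_i$ positive and rational. For sufficiently divisible $t$, all the numbers $tc_i-b_i$ are nonnegative integers. By (3.3),
$$t\lambda-\nu=\Big(\sum_i(tc_i-b_i)\gamma_i+\kappa\Big)+(p-1)\beta\ \in M.$$
In particular $t\lambda\in\Gamma$, and (3.1) gives
$$Q_{t\lambda}=z^{t\lambda-\nu}\,z^\nu Q_0\subseteq I.$$
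So $I_{t\lambda}=A_{t\lambda}=Q_{t\lambda}$, and this space has dimension $\dim Q_0\ge n$. ∎

**Proposition 3.3.** *Let $P_1,\dots,P_s$ be distinct graded primes of $R$. Suppose some $\lambda\in\Lambda$ lies in the relative interior of every $C(P_i)$. Then $\sum_i\operatorname{rank}(R/P_i)\le N$.*

*Proof.* Suppose that $P_i\subsetneq P_j$. Applying Proposition 3.2 to the ideal $P_j/P_i$ of $R/P_i$ gives $(R/P_j)_{t\lambda}=0$ for sufficiently divisible $t$. Applying it to $R/P_j$ gives $(R/P_j)_{t\lambda}\ne0$. This contradiction shows that the $P_i$ are pairwise incomparable.

Hence $J_i=\bigcap_{j\ne i}P_j$ has nonzero image in $R/P_i$. For sufficiently divisible $t$, Proposition 3.2 shows that $(J_i)_{t\lambda}$ maps onto $(R/P_i)_{t\lambda}$ for every $i$. Since $J_i$ maps to zero in the other factors, the map
$$R_{t\lambda}\longrightarrow\bigoplus_i(R/P_i)_{t\lambda}$$
is surjective. Its source has dimension at most $N$, and its target has dimension at least $\sum_i\operatorname{rank}(R/P_i)$. ∎

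*Proof of Theorem A.* The statement about $R/P$ is Proposition 2.2.

Let $\Delta$ be the set of degrees of short words. Let $\Sigma$ be the set of sums of linearly independent subsets of $\Delta$, including the empty sum. Each cone $C(P)$ is generated by a subset of $\Delta$. The sum of a maximal linearly independent set of these generators lies in $\Sigma$ and in the relative interior of $C(P)$. Proposition 3.3 now gives
$$\sum_P\operatorname{rank}(R/P)\le N|\Sigma|.$$
Every element of $\Sigma$ has the form $\sum c_i\deg x_i$ with $c_i\in\mathbb Z_{\ge0}$ and $\sum c_i\le dN$. Hence $|\Sigma|\le\binom{m+dN}{m}$. If $N=1$, then $|\Delta|\le m$ and $|\Sigma|\le2^m$. ∎

**Remarks.**

1. The bound $2^m$ is attained by $k[x_1,\dots,x_m]$ with its standard $\mathbb Z^m$-grading.
2. Finite generation is needed. The algebra $k[x_1,x_2,\dots]/(x_ix_j:i\ne j)$, with $\deg x_i=(1,i)$, is multiplicity free and has infinitely many graded primes.
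3. The theorem covers algebras that are neither PI nor noetherian. An example is $\begin{pmatrix}k+xS&xS\\ S&S\end{pmatrix}$ with its $\mathbb Z^2$-grading, where $S=k\langle x,y\rangle/(yx-qxy)$ and $q\in k^\times$ is not a root of unity.

## 4. Proof of Theorem B

Give the letters $x,y,z$ the three standard basis vectors of $\mathbb Z^3$ as degrees. Whenever $a,b$ are distinct letters, $c$ denotes the third letter. For finite sets $S$ of positive integers, define words recursively by
$$W_\emptyset(a,b)=1,\qquad W_S(a,b)=W_{S'}(a,c)\;c^{p}\;W_{S'}(c,b),$$
where $p=\max S$ and $S'=S\setminus\{p\}$. Let $X_S(a,b)$ be the two-sided infinite word $a^\infty\, W_S(a,b)\,b^\infty$. By induction, consecutive powers in the full expansion of $X_S(a,b)$ involve different letters.

Choose positive integers $p_1<p_2<\cdots$ recursively as follows. Given $p_1,\dots,p_{t-1}$, let $m_t$ be the largest length of a word $W_S(a,b)$ with $S\subseteq\{p_1,\dots,p_{t-1}\}$. Take $p_t$ so large that
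$$f(\ell)\ge6\cdot2^t(m_t+1)^4\qquad\text{for all }\ell\ge p_t.$$
Put $K=\{p_1,p_2,\dots\}$. Let $\mathcal L$ be the set of finite factors of all the words $X_S(a,b)$ with $S\subset K$ finite. Let $R$ be the quotient of $k\langle x,y,z\rangle$ by the span of the words outside $\mathcal L$. This span is an ideal because $\mathcal L$ is closed under taking factors. Thus $\mathcal L$ is a basis of $R$.

**The multiplicities.** A factor of $X_S(a,b)$ of length $\ell<p=\max S$ cannot meet both sides of the central power $c^p$. It is therefore a factor of $X_{S'}(a,c)$ or of $X_{S'}(c,b)$. Consequently, every word of length $\ell$ in $\mathcal L$ is a factor of some $X_S(a,b)$ in which all elements of $S$ are at most $\ell$.

If $\ell<p_1$, the word has the form $a^ib^j$. At most two such words have a given degree.

If $p_t\le\ell<p_{t+1}$, there are at most $6\cdot2^t$ choices of $(S,a,b)$. Each corresponding word $X_S(a,b)$ has the form $a^\infty Vc^pV'b^\infty$, where $p\ge 0$ and $V,V'$ have length at most $m_t$. A finite factor of it has the form $a^i\,v\,c^j\,v'\,b^l$, where $v,v'$ are possibly empty factors of $V,V'$. There are at most $(m_t+1)^4$ pairs $(v,v')$. Such a pair and the degree determine $i,j,l$, because $a,b,c$ are distinct.

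In both cases, $\dim R_\lambda\le f(\ell)$ whenever $\lambda_1+\lambda_2+\lambda_3=\ell$.

**The primes.** Let $S\subseteq K$ be infinite. Let $S_j$ consist of its $2j$ smallest elements, and put $w_j=W_{S_j}(x,y)$. Applying the recursion twice shows that
$$w_{j+1}=w_jv_jw_j$$
for some nonempty word $v_j$. Let $\mathcal L_S$ be the set of factors of the $w_j$, and let $P_S$ be the span of $\mathcal L\setminus\mathcal L_S$. This is a proper graded ideal of $R$.

Any two words $u,u'\in\mathcal L_S$ are factors of a common $w_j$, so $uvu'\in\mathcal L_S$ for some word $v$. Given nonzero $g,g'\in R/P_S$, take $u,u'$ of maximal length in their respective supports. The word $uvu'$ then has nonzero coefficient in $gvg'$. Hence $P_S$ is prime.

Finally, $S$ is the set of integers $p\ge1$ for which $\mathcal L_S$ contains the $p$th power of some letter, flanked on both sides by letters different from it. So distinct infinite sets $S\subseteq K$ give distinct primes. ∎

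## 5. Proof of Theorem C

We use the following published results.

**(F1)** Let $X$ be an irreducible $G$-variety and $Y\subseteq X$ a closed irreducible $B$-stable subvariety. Then $\operatorname{trdeg}k(Y)^B\le\operatorname{trdeg}k(X)^B$. If $k(X)^B=k$, then $B$ has finitely many orbits on $X$. See [Vi], and [Kn, §2] for arbitrary characteristic.

**(F2)** Let $R$ be a prime affine PI-algebra with a $G$-action. Let $Z'$ be its commutative trace ring and $R'=Z'R$ its trace ring. Then $Z'$ is an affine domain with fraction field $\mathcal C(R)$, and $R'$ is a finite $Z'$-module. The rings $R$ and $R'$ share a nonzero ideal. The induced $G$-actions on $Z'$ and $R'$ are rational. See [L3, §§2.4, 3.3] and [Vo, Prop. 3.4].

**(F3)** An affine PI-algebra $R$ satisfies the ascending chain condition on prime ideals. If $B$ acts on $R$, then $B\text{-Spec}\,R$ is finite if and only if $\mathcal C(R/P)^B=k$ for all $P\in B\text{-Spec}\,R$. See [L3, §2.3.1 and Prop. 1].

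The next lemma is Lorenz's argument from [L3, §3.1].

**Lemma 5.1.** *If $B$ acts on a prime algebra $S$ and $\dim S_\lambda\le N$ for all $\lambda$, then $\mathcal C(S)^B=k$.*

*Proof.* Let $q\in\mathcal C(S)^B$. The ideal $\{s\in S:q^is\in S\text{ for }0\le i\le N\}$ is nonzero and $B$-stable. By the Lie–Kolchin theorem it contains some $0\ne s\in S_\lambda$. The elements $s,qs,\dots,q^Ns$ of $S_\lambda$ are linearly dependent. Since $\mathcal C(S)$ is a field, $q$ is algebraic over $k$, and so $q\in k$. ∎

Now let $R$ be as in Theorem C. Let $\mathfrak a$ be the largest ideal of $R'$ contained in $R$. It is nonzero and $G$-stable.

**Lemma 5.2.** *Let $P\in B\text{-Spec}\,R$. If $P\not\supseteq\mathfrak a$, or if $P$ is a minimal prime over $\mathfrak a$, then $c(R/P)\le c(R)$.*

*Proof.* In the first case, put $I=\{x\in R':\mathfrak ax\mathfrak a\subseteq P\}$. This is a $B$-stable ideal of $R'$ with $I\cap R=P$. In the second case, put $I=\mathfrak a$.

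By Zorn's lemma, choose a $B$-stable ideal $P'\supseteq I$ of $R'$ that is maximal subject to $P'\cap R\subseteq P$. Since $P$ is prime, $P'$ is $B$-prime, hence prime. Its contraction $P'\cap R$ is prime, because $R'$ is generated over $R$ by central elements. As $I\cap R\subseteq P'\cap R\subseteq P$, we get $P'\cap R=P$ in both cases.

The inclusion $R/P\subseteq R'/P'$ sends center into center. It therefore gives a $B$-equivariant embedding $\mathcal C(R/P)\subseteq L:=\mathcal C(R'/P')$.

By (F2), $L$ is a finite extension of $E=\operatorname{Frac}(Z'/(P'\cap Z'))$. The minimal polynomial over $E$ of an element of $L^B$ has $B$-invariant coefficients, so $L^B$ is algebraic over $E^B$. Applying (F1) to $X=\operatorname{Spec}Z'$, we obtain
$$c(R/P)\le\operatorname{trdeg}L^B=\operatorname{trdeg}E^B\le c(R).\qquad∎$$

*Proof of Theorem C.* Let $P\in B\text{-Spec}\,R$. Consider the $G$-stable primes $P_0\subseteq P$ with $c(R/P_0)\le c(R)$. The zero ideal is one of them, so by (F3) there is a maximal one. After factoring it out, we may assume that $0$ is the only such prime. Form $\mathfrak a$ for this algebra.

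Suppose $P\supseteq\mathfrak a$. Then $P$ contains a prime $P_1$ that is minimal over $\mathfrak a$. The ideal $\bigcap_{g\in G}g.P_1$ is $G$-prime, hence prime, and it contains $\mathfrak a$. So $P_1$ is $G$-stable. It is nonzero, and $c(R/P_1)\le c(R)$ by Lemma 5.2. This contradicts our assumption. Therefore $P\not\supseteq\mathfrak a$, and Lemma 5.2 gives $c(R/P)\le c(R)$.

This inequality and (F3) prove (1)⇔(5). Lemma 5.1, applied to $Z(R)$ and to $R$, proves (2)⇒(5) and (4)⇒(5). The implication (3)⇒(4) is trivial. The implication (5)⇒(2) holds because the ratio of two nonzero elements of $Z(R)_\lambda$ is $B$-invariant.

It remains to prove (5)⇒(3). Suppose that some $k$-independent elements of $R_\lambda$ are dependent over $\mathcal C(R)$. Take a shortest relation $\sum q_ir_i=0$ among them, with $q_1=1$. Apply $b\in B$, divide by $\lambda(b)$, and subtract the original relation. The result is a shorter relation, so $b.q_i=q_i$ for all $i$. By (5), all $q_i$ lie in $k$, a contradiction. The quotient ring of $R$ has dimension $n^2$ over $\mathcal C(R)$, so $\dim R_\lambda\le n^2$. ∎

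For tori, we can now say exactly which semiprime affine algebras have bounded multiplicities.

**Corollary 5.3.** *A semiprime affine algebra $R$ with an action of a torus $T$ has bounded multiplicities if and only if $T\text{-Spec}\,R$ is finite and every $T$-prime factor of $R$ is a twist of a PI-algebra.*

*Proof.* The forward implication is Theorem A. Conversely, every prime contains a graded prime, so $R$ embeds in the finite product of its $T$-prime factors. Each factor is a twist of a prime affine PI-algebra with finitely many graded primes. It therefore has bounded multiplicities, by Theorem C. ∎

## 6. Proof of Theorem D

Let $R$ and $G$ be as in Theorem D. Rational $G$-modules are semisimple, so the functor $V\mapsto V^U$ is exact on them. Write $V(\lambda)$ for the simple module of highest weight $\lambda$. Its multiplicity in $R$ is $\dim R_\lambda$.

We will apply Theorem A to the graded algebra $R^U=\bigoplus_\lambda R_\lambda$. We then pass from its graded primes to the $G$-primes of $R$, and finally to the $B$-primes.

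**Lemma 6.1.** *$R^U$ is right noetherian and affine.*

*Proof.* The commutative algebra $k[G/U]$ is affine, and evaluation at the base point gives an algebra isomorphism $(R\otimes k[G/U])^G\cong R^U$ [Gr, §9]. By the Hilbert basis theorem, $S=R\otimes k[G/U]$ is right noetherian. The Reynolds operator shows that $IS\cap S^G=I$ for each right ideal $I$ of $S^G$. So $R^U$ is right noetherian.

It remains to check the standard fact that a right noetherian $\mathbb Z^d$-graded algebra $A$ with $\dim A_0<\infty$ is affine. We use induction on $d$, the case $d=0$ being trivial. Write $A=\bigoplus_{j\in\mathbb Z}A(j)$ according to the last coordinate. For a right $A(0)$-submodule $X\subseteq A(j)$ we have $XA\cap A(j)=X$. Hence each $A(j)$ is a noetherian right $A(0)$-module. In particular, $A(0)$ is affine by induction.

The right ideal generated by $\bigoplus_{j>0}A(j)$ has finitely many generators $y_i\in A(j_i)$ with $j_i>0$. For $j>\max j_i$ we get $A(j)=\sum_i y_iA(j-j_i)$. The same argument applies to negative $j$. Thus $A$ is generated by $A(0)$ and finitely many of the $A(j)$, so it is affine. ∎

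**Lemma 6.2.** *If $R$ is prime and $I$ is a nonzero $G$-stable ideal, then $I^U$ is not nilpotent.*

*Proof.* Fix a Euclidean norm on weights that is invariant under the Weyl group. For a $G$-module $V$, let $V_{\le t}$ be the sum of its isotypic components of type $V(\lambda)$ with $\|\lambda\|\le t$. Put $h_V(t)=\dim V_{\le t}$.

All weights of $V(\lambda)$ have norm at most $\|\lambda\|$, so $R_{\le s}R_{\le t}\subseteq R_{\le s+t}$. Bounded multiplicities and Weyl's dimension formula show that $h_R(t)$ is bounded by a polynomial in $t$. Also $h_R(0)\ge1$.

Put $A=R^U$ and $J=I^U$, so that $A/J=(R/I)^U$. Suppose $J$ is nilpotent. Then only finitely many of the graded right $A/J$-modules $J^j/J^{j+1}$ $(j\ge0)$ are nonzero, and each is finitely generated by Lemma 6.1. Let $\mu_1,\dots,\mu_p$ be the degrees of a finite list of nonzero homogeneous generators for these modules. The $\mu_i$ are dominant, and
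$$\dim A_\lambda\le\sum_i\dim(A/J)_{\lambda-\mu_i}.$$
For dominant $\nu,\mu$ we have $\dim V(\nu+\mu)\le\dim V(\nu)\dim V(\mu)$. Put $D=\sum_i\dim V(\mu_i)$. Multiplying the displayed inequality by $\dim V(\lambda)$ and summing gives
$$h_R(t)\le D\,h_{R/I}(t+e)\qquad\text{for every }e\ge\max_i\|\mu_i\|.$$

By Goldie's theorem, $I$ contains a regular element $x$. Choose $e>0$ as above and so large that $x\in R_{\le e}$. Then $xR_{\le t}\subseteq I_{\le t+e}$, so
$$h_{R/I}(t+e)\le h_R(t+e)-h_R(t).$$
Together these inequalities give $h_R(t+e)\ge(1+1/D)\,h_R(t)$ for all $t\ge0$. This contradicts polynomial growth. ∎

**Proposition 6.3.** *$|G\text{-Spec}\,R|\le|T\text{-Spec}\,R^U|<\infty$.*

*Proof.* The set $T\text{-Spec}\,R^U$ is finite by Lemma 6.1 and Theorem A.

For $G$-stable ideals $I,I'$ we have $(I+I')^U=I^U+I'^U$. So, for each graded prime $\mathfrak q$ of $R^U$, there is a largest $G$-stable ideal $\pi(\mathfrak q)$ of $R$ with $\pi(\mathfrak q)^U\subseteq\mathfrak q$. It suffices to show that every $P\in G\text{-Spec}\,R$ has the form $\pi(\mathfrak q)$. Since $(R/P)^U=R^U/P^U$, we may assume $P=0$.

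The right noetherian ring $R^U$ has finitely many minimal primes $\mathfrak q_1,\dots,\mathfrak q_s$. They are graded, and their intersection is nilpotent. The ideal $I=\bigcap_i\pi(\mathfrak q_i)$ satisfies $I^U\subseteq\bigcap_i\mathfrak q_i$, so $I=0$ by Lemma 6.2. Since $R$ is prime, some $\pi(\mathfrak q_i)$ is zero. ∎

For the last step we need three more published results. In (F4) and (F5), the connected group $G$ acts on a prime algebra $S$.

**(F4)** Let $G$ act on $\mathcal C(S)\otimes k(G)$ diagonally, using the right regular action on $k(G)$. The primes $P$ of $S$ with $\bigcap_g g.P=0$ are in bijection with the $G$-stable primes of $\mathcal C(S)\otimes k(G)$. Under this bijection, the $G$-action on the primes of $S$ corresponds to the left regular action on $k(G)$. See [L2, Thm. 9].

**(F5)** If $\mathcal C(S)^G=k$, then there is a $G$-equivariant $k$-embedding of $\mathcal C(S)$ into $k(G)$ with the right regular action. See [L1, Thms. 1 and 22].

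**(F6)** In characteristic zero, every subfield of $k(G)$ that contains $k$ and is stable under right translations is the field of invariants of a closed subgroup acting by left translations. See [AK], [BB].

*Proof of Theorem D.* The map $P\mapsto\bigcap_g g.P$ sends $B\text{-Spec}\,R$ to the finite set $G\text{-Spec}\,R$. We show that its fibers are finite. After factoring out a $G$-prime, we may assume that $R$ is prime and consider the fiber over $0$.

By Lemma 5.1, $\mathcal C(R)^B=k$. By (F5) and (F6), $\mathcal C(R)$ is equivariantly isomorphic to $k(X)$ for a homogeneous $G$-variety $X$. By (F1), $B$ has finitely many orbits on $X$.

The primes of $k(X)\otimes k(G)$ correspond to the closed irreducible subvarieties of $X\times G$ that dominate both factors. By (F4), our fiber therefore injects into the set of closed subvarieties $Y\subseteq X\times G$ that are stable under all the maps
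$$(x,h)\longmapsto(gx,\ bhg^{-1}),\qquad g\in G,\ b\in B.$$
For such a $Y$, put $Y_1=\{x\in X:(x,1)\in Y\}$. Then $(x,h)\in Y$ if and only if $hx\in Y_1$, so $Y_1$ determines $Y$. Taking $g=b$ shows that $Y_1$ is $B$-stable. Since $X$ has only finitely many $B$-stable subsets, the fiber is finite. ∎

## References

[AK] E. Abe and T. Kanno, *Some remarks on algebraic groups*, Tôhoku Math. J. 11 (1959).

[AST] M. Artin, W. Schelter and J. Tate, *Quantum deformations of $GL_n$*, Comm. Pure Appl. Math. 44 (1991).

[BB] A. Białynicki-Birula, *On the field of rational functions of algebraic groups*, Pacific J. Math. 11 (1961), 1205–1209.

[Br] M. Brion, *Quelques propriétés des espaces homogènes sphériques*, Manuscripta Math. 55 (1986), 191–198.

[BG] K. A. Brown and K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.

[GL] K. R. Goodearl and E. S. Letzter, *The Dixmier–Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras*, Trans. Amer. Math. Soc. 352 (2000).

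[GS] K. R. Goodearl and J. T. Stafford, *The graded version of Goldie's theorem*, Contemp. Math. 259 (2000); arXiv:math/9905098.

[Gr] F. D. Grosshans, *Algebraic Homogeneous Spaces and Invariant Theory*, Lecture Notes in Math. 1673, Springer, 1997.

[Kn] F. Knop, *On the set of orbits for a Borel subgroup*, Comment. Math. Helv. 70 (1995), 285–309.

[L1] M. Lorenz, *Group actions and rational ideals*, Algebra Number Theory 2 (2008); arXiv:0801.3472.

[L2] M. Lorenz, *Algebraic group actions on noncommutative spectra*, Transform. Groups 14 (2009); arXiv:0809.5205.

[L3] M. Lorenz, *Rational group actions on affine PI-algebras*, arXiv:1105.4121 (2011).

[NV] C. Năstăsescu and F. Van Oystaeyen, *Methods of Graded Rings*, Lecture Notes in Math. 1836, Springer, 2004.

[Sh] A. I. Shirshov, *On rings with identity relations*, Mat. Sb. 43 (1957).

[SSW] L. W. Small, J. T. Stafford and R. B. Warfield, *Affine algebras of Gelfand–Kirillov dimension one are PI*, Math. Proc. Cambridge Philos. Soc. 97 (1985).

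[Vi] E. B. Vinberg, *Complexity of actions of reductive groups*, Funct. Anal. Appl. 20 (1986).

[Vo] N. Vonessen, *Actions of linearly reductive groups on affine PI-algebras*, Mem. Amer. Math. Soc. 81 (1989), no. 414.
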